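\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\red}{\mathsf{r}}
\newcommand*{\HH}{\mathcal{H}}
\newcommand*{\LL}{\mathcal{L}}
\newcommand*{\TT}{\mathcal{T}}
\newcommand*{\KH}{\mathbb{K}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\CF}{\mathfrak{C}}
\newcommand*{\DF}{\mathfrak{D}}
\newcommand*{\nn}{\mathfrak{n}}
\newcommand*{\weights}{\mathbf{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The quantum assembly map]{An elementary proof of the Baum-Connes isomorphism for complex quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

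\begin{abstract}
Monk and Voigt showed that the quantum assembly map of a complex semisimple quantum group is an isomorphism. Their proof starts from the structure theorem for the reduced group $C^*$-algebra, and so depends on the Joseph-Letzter theory of quantum Harish-Chandra modules and on the BGG resolution.

We give a short proof which uses none of these results. The reduced norm is obtained from Weyl's character formula, and the irreducibility of the unitary principal series from a rank one calculation and an average over the Weyl group.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected complex semisimple Lie group with maximal compact subgroup $K$. The Baum-Connes conjecture for $G$ says that the $K$-theory of the reduced group $C^*$-algebra does not change when $G$ is contracted to its Cartan motion group \cite{BCH}. Higson proved it in this form, using a filtration by minimal $K$-types \cite{Higson}.

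Monk and Voigt \cite{MV} found a counterpart for the Drinfeld double $G_q$ of the $q$-deformation $K_q$, where $0<q<1$. The algebras $C^*_\red(G_{q^\sigma})$ for $\sigma\in[0,1]$ form a continuous field. Its fibre at $0$ is the crossed product $K\ltimes C(K)$ for the conjugation action, and it induces the quantum assembly map
$$
\mu_q\colon K_*(K\ltimes C(K))\rightarrow K_*(C^*_\red(G_q)).
$$
Their main theorem \cite[Theorem 6.5]{MV} states that $\mu_q$ is an isomorphism. It is used in their comparison of $\mu_q$ with the classical assembly map, which we do not revisit, and in Voigt's work on the categorical assembly map \cite{Voigt}. An analogue for $SL(2,\mathbb{R})$ is proved in \cite{GE}.

Most of the difficulty of this theorem lies in the description of $C^*_\red(G_q)$, which is quoted in \cite{MV} from the work of Voigt and Yuncken. That description requires the irreducibility and the intertwiners of the unitary principal series \cite{VY}, as well as the Plancherel formula \cite{VYplancherel}. Both are obtained through the equivalence between Harish-Chandra modules and a part of category $\mathcal{O}$. This equivalence rests in turn on the Verma module annihilator theorem of Joseph and Letzter \cite{JL} and on separation of variables, for which \cite{VY} uses canonical bases. The Plancherel formula needs the quantum BGG resolution in addition.

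In this paper we prove the theorem of Monk and Voigt, for all $G$ and $q$, from the definitions. The theory just listed is replaced by two direct arguments, in sections \ref{secchar} and \ref{secmin}, whose only inputs are basic highest weight theory and the triangular form of the $R$-matrix. We also do without explicit models for the field and its fibres, without the noncommutative Stone-Weierstrass theorem, and without triviality of the field away from $0$.

The intermediate statements are essentially known, and our contribution is the short route through them. Several ideas are borrowed. The operators on multiplicity spaces in section \ref{secprelim} are those of the tube algebra, compare \cite{NY}. Section \ref{secchar} is modelled on the Lefschetz argument of \cite{VYplancherel}, with the BGG complex replaced by an identity in a Grothendieck group, and traces on Verma modules are handled in the manner of Etingof and Kirillov \cite{EK}. Lemma \ref{restriction} is a form of the restriction theorem of Balagovi\'c \cite{Balagovic}, which quantizes that of Khoroshkin, Nazarov and Vinberg \cite{KNV}. We prove it without the dynamical Weyl group of \cite{EV}, and then get the relations of this group for free. The classical restriction theorem was applied to irreducibility questions by Khoroshkin and Nazarov \cite{KN}. Proposition \ref{spherical} is an analogue of Kostant's cyclicity theorem \cite{Kostant}, and the passage from it to Proposition \ref{irreducible} is Wallach's \cite{Wallach}. The last step is Higson's filtration argument, as in \cite{MV}.

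The text is arranged as follows. Section \ref{secprelim} contains the definitions and the standard facts that we use. In section \ref{secchar} we compute the reduced norm, and in section \ref{secmin} we show that minimal $K$-types are cyclic. The theorem is proved in section \ref{secqbc}.

As for notation, $\KH(\HH)$ denotes the compact operators on a Hilbert space $\HH$, and $\tr$ is the ordinary trace. The symbol $\Hom$ always refers to $U_q(\mathfrak{g})$-linear maps, which we also call morphisms.

\section{Preliminaries} \label{secprelim}

In this section we fix conventions, which are those of \cite{MV} and \cite{VY}. Until section \ref{secqbc} we assume $0<q<1$.

\subsection{Quantized enveloping algebras}

Let $T\subset K$ be a maximal torus, $W$ the Weyl group, and $\weights\supset\weights^+$ the integral and the dominant integral weights, with the invariant form $(\;,\;)$. We write $\alpha_i,s_i,\varpi_i$ for the simple roots, simple reflections and fundamental weights, and $\rho=\sum\varpi_i$. The \emph{height} of a weight $\nu=\sum\nu_i\varpi_i$ is $(\nu,\rho)$.

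The ring $\CC[\weights]$ of regular functions on the complexified torus $T_\CC$ has the basis $e^\beta\colon t\mapsto t^\beta$ for $\beta\in\weights$. Let $\delta=\sum_w(-1)^we^{w\rho}$ be the Weyl denominator. For $\lambda\in\weights$ define $q^\lambda\in T_\CC$ by $(q^\lambda)^\beta=q^{(\lambda,\beta)}$. Stabilizers in $W$ are denoted by $W_\lambda$ and $W_t$. Since $K$ is simply connected, the centralizer $K_t$ of any $t\in T$ is connected \cite[IX.5.3]{Bourbaki}. Its Weyl group $W_t$ is therefore generated by the reflections $s_\alpha$ with $t^\alpha=1$.

The Hopf algebra $U_q(\mathfrak{g})$ has generators $E_i,F_i,K_\lambda$. With $K_i=K_{\alpha_i}$ we have
$$
\hat\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \hat\Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i .
$$
Put $q_i=q^{(\alpha_i,\alpha_i)/2}$, and let $\nn_+$ and $\nn_-$ be the nonunital subalgebras generated by the $E_i$ and the $F_i$, respectively. All modules are weight modules with weights in $\weights$. Thus $T_\CC$ acts on them, and $K_\lambda$ acts as $q^\lambda$. The letters $V,Y,Y'$ stand for finite dimensional modules. We use the following textbook facts, see \cite{VY}.

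\begin{itemize}
\item[a)] The Verma module $M(\eta)$, with highest weight vector $v_\eta$, has finite length, and $\delta\ch M(\eta)=e^{\eta+\rho}$. The module $M(\eta)\otimes V$ is freely generated over $\CC\oplus\nn_-$ by the subspace $v_\eta\otimes V$.
\item[b)] Finite dimensional modules are unitarizable. The simple ones are the quotients $V(\nu)$ of $M(\nu)$, for $\nu\in\weights^+$, by the submodule generated by the singular vectors $F_i^{\nu_i+1}v_\nu$. Weyl's formula $\delta\ch V(\nu)=\sum_w(-1)^we^{w(\nu+\rho)}$ holds.
\item[c)] If $M$ or $N$ is finite dimensional, the $R$-matrix gives a natural morphism $c_{M,N}\colon M\otimes N\rightarrow N\otimes M$ such that
\begin{equation} \label{braiding}
c_{M,N}(m\otimes n)\in q^{(\beta,\gamma)}\,n\otimes m+\nn_-n\otimes\nn_+m\qquad(m\in M_\beta,\ n\in N_\gamma).
\end{equation}
\item[d)] The partial traces $(\tr(K_{-2\rho}\,\cdot\,)\otimes\id)$ and $(\id\otimes\tr(K_{2\rho}\,\cdot\,))$ over a finite dimensional tensor factor take morphisms to morphisms. We call them the left and the right trace.
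\end{itemize}

\subsection{Complex quantum groups}

Choose orthonormal bases $(e_i)$ of weight vectors in the modules $V(\mu)$. The matrix coefficients $u^\mu_{ij}$ form a basis of the Hopf $*$-algebra $\CF^\infty(K_q)$, which has counit $\epsilon$ and antipode $S$. Its Haar state $\phi$ vanishes on $u^\mu_{ij}$ for $\mu\neq0$. The dual $\DF(K_q)$ is the algebraic direct sum of the algebras $\KH(V(\mu))$, with units $1_\mu$ and matrix units $\omega^\mu_{ij}$. On each block, its left Haar functional $\hat\phi$ is a positive multiple of $\tr(K_{2\rho}\,\cdot\,)$.

The convolution algebra $\DF(G_q)=\DF(K_q)\bowtie\CF^\infty(K_q)$ has the basis $\omega^\mu_{ij}u^\nu_{kl}$. Its commutation relations say that for every nondegenerate $\DF(G_q)$-module $H$, and every $V$ with matrix coefficients $u_{ij}$, the map
$$
Z_V\colon H\otimes V\rightarrow V\otimes H,\qquad Z_V(\xi\otimes e_j)=\sum_ie_i\otimes u_{ij}\cdot\xi
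$$
is a morphism. The regular representation is the GNS-representation of the Haar functional $bf\mapsto\hat\phi(b)\phi(f)$, where $b\in\DF(K_q)$ and $f\in\CF^\infty(K_q)$. It defines the norm $\|\;\|_\red$ and the completion $C^*_\red(G_q)$.

For $\lambda\in\weights$ let $\Gamma_\lambda\subset\CF^\infty(K_q)$ be the span of all $S(u^\mu_{ij})$ such that $e_i$ has weight $\lambda$, and let $\HH_\lambda$ be its closure in $L^2(K_q)$. For $t\in T$ the formulas
\begin{equation} \label{principal}
b\cdot\xi=(\hat S(b),\xi_{(1)})\,\xi_{(2)},\qquad f\cdot\xi=(K_{2\rho}t,f_{(2)})\,f_{(1)}\,\xi\,S(f_{(3)})
\end{equation}
for $\xi\in\Gamma_\lambda$ define a $*$-representation $\pi_{\lambda,t}$ of $\DF(G_q)$ on $\HH_\lambda$. These are the unitary principal series representations. Our $\Gamma_\lambda$ is $\Gamma(\mathcal{E}_{-\lambda})$ in the notation of \cite{MV}.

For fixed $i$ the map $e_j\mapsto S(u^\mu_{ij})$ is a morphism. Hence $\varphi\mapsto\epsilon\circ\varphi$ is an isomorphism
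\begin{equation} \label{frobenius}
\Hom(Y,\Gamma_\lambda)\cong(Y_\lambda)^*,
\end{equation}
where functionals on a weight space are always extended by zero to the other weight spaces. In particular, for $\lambda\in\weights^+$ the \emph{minimal $K$-type} $V(\lambda)$ occurs exactly once in $\Gamma_\lambda$.

Since $Z_{V(\nu)}$ is a morphism, $1_\mu u^\nu_{kl}1_\eta$ acts as zero unless $V(\eta)\otimes V(\nu)$ and $V(\nu)\otimes V(\mu)$ have a common summand. For given $\mu,\nu$ this leaves finitely many $\eta$. So each element of $\DF(G_q)$ acts on $\bigoplus_\lambda\Gamma_\lambda$ by a matrix with finitely many nonzero entries, and these are regular functions of $t$.

\subsection{Multiplicity spaces}

Let $H$ be a nondegenerate $\DF(G_q)$-module. Given $\varphi\in\Hom(Y',H)$ and $x\in\Hom(V\otimes Y,Y'\otimes V)$, we define $\varphi\cdot x\in\Hom(Y,H)$ to be the left trace of
$$
Z_V(\varphi\otimes\id)x\colon V\otimes Y\rightarrow V\otimes H.
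$$
Its image lies in the $\DF(G_q)$-submodule generated by the image of $\varphi$. For the representation $\pi_{\lambda,t}$ we have $(\id\otimes\epsilon)Z_V(\xi\otimes v)=\epsilon(\xi)K_{2\rho}tv$ by \eqref{principal}. Under \eqref{frobenius} the operation therefore becomes
\begin{equation} \label{action}
(\ell\cdot x)(y)=\tr\bigl(v\mapsto t\,(\ell\otimes\id)x(v\otimes y)\bigr)\qquad(\ell\in(Y'_\lambda)^*,\ y\in Y_\lambda).
\end{equation}

\section{Characters and the reduced norm} \label{secchar}

In this section we show that the principal series computes the norm of $C^*_\red(G_q)$. We do this by comparing the Haar functional with the positive trace
$$
\tau(a)=\sum_{\lambda\in\weights}\int_T\tr\pi_{\lambda,t}(a)\,|\delta(q^\lambda t)|^2\,dt\qquad(a\in\DF(G_q)).
$$

\begin{lemma} \label{characters}
Let $a=bu^\nu_{ij}$ with $b\in\KH(V(\mu))$. Then $\tr\pi_{w\lambda,wt}(a)=\tr\pi_{\lambda,t}(a)$ for all $w\in W$. If $\nu\neq0$ then $\tau(a)=0$.
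\end{lemma}

\begin{proof}
Put $Y=V(\mu)$ and $V=V(\nu)$. We first replace $a$ by a morphism. Pair $x'\in\Hom(Y\otimes V,V\otimes Y)$ with $x\in\Hom(V\otimes Y,Y\otimes V)$ by taking the left trace of $x'x$, which is a scalar. This pairing is nondegenerate, as one sees by taking $x'=x^*$. Let $(x'_k)$ and $(x_k)$ be dual bases. For $\varphi\in\Hom(Y,\Gamma_\lambda)$ we can expand
$$
(\id\otimes1_\mu)Z_V(\varphi\otimes\id)=\sum_k(\id\otimes\varphi_k)x'_k
$$
with $\varphi_k\in\Hom(Y,\Gamma_\lambda)$, and pairing with $x_k$ gives $\varphi_k=\varphi\cdot x_k$. Hence $a\cdot\varphi(y)=\sum_k(\varphi\cdot x_k)(bb_ky)$, where $b_ky\in Y$ is the $e_i$-component of $x'_k(y\otimes e_j)$. So $\pi_{\lambda,t}(a)$ has the same trace as $\varphi\mapsto\varphi\cdot x$, where $x=\sum_k\tr(bb_k)x_k$ does not depend on $(\lambda,t)$. By \eqref{action},
\begin{equation} \label{theta}
\tr\pi_{\lambda,t}(a)=\sum_\beta\Theta(\beta,\lambda)t^\beta,\qquad\Theta(\beta,\lambda)=\sum_{v,y}\langle y\otimes v,x(v\otimes y)\rangle,
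\end{equation}
with $v$ and $y$ running through orthonormal bases of $V_\beta$ and $Y_\lambda$.

For any module $M$ let $x_M\colon M\otimes V\rightarrow M\otimes V$ be the right trace of
$$
M\otimes V\otimes Y\xrightarrow{\id\otimes x}M\otimes Y\otimes V\xrightarrow{c_{M,Y}\otimes\id}Y\otimes M\otimes V\xrightarrow{c_{Y,M\otimes V}}M\otimes V\otimes Y.
$$
This morphism is natural in $M$. On subquotients of Verma modules, the formal series $\theta(M)=\sum_\gamma\tr(x_M|_{(M\otimes V)_\gamma})e^\gamma$ is therefore additive in short exact sequences.

Let $M=M(\eta)$. Since $M\otimes V$ is free over $\CC\oplus\nn_-$, the series $\theta(M)$ is $\ch M$ times the graded trace of the map induced by $x_M$ on $(M\otimes V)/\nn_-(M\otimes V)\cong v_\eta\otimes V$. Only the leading terms in \eqref{braiding} contribute to this map. For the first braiding this is because $\nn_+v_\eta=0$, and for the second because we work modulo $\nn_-$. On the part of $x$ which maps $V_\beta\otimes Y_\lambda$ to $Y_\lambda\otimes V_\beta$, the two braidings and the right trace give the factors $q^{(\lambda,\eta)}$, $q^{(\lambda,\eta+\beta)}$ and $q^{(\lambda,2\rho)}$. Writing $\gamma=\eta+\rho$, we obtain
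$$
\delta\,\theta(M(\gamma-\rho))=\sum_{\beta,\lambda}\Theta(\beta,\lambda)\,q^{(\lambda,2\gamma+\beta)}e^{\gamma+\beta}.
$$
Characters of simple highest weight modules are linearly independent, so Weyl's formula says that $[V(\gamma-\rho)]=\sum_w(-1)^w[M(w\gamma-\rho)]$ in the Grothendieck group, for $\gamma\in\rho+\weights^+$. Thus
\begin{equation} \label{key}
\delta\,\theta(V(\gamma-\rho))=\sum_{w,\beta,\lambda}(-1)^w\,\Theta(\beta,\lambda)\,q^{(\lambda,2w\gamma+\beta)}e^{w\gamma+\beta}.
\end{equation}
Both claims follow from this identity.

The graded trace of an endomorphism of a finite dimensional module is a linear combination of characters. So \eqref{key} is anti-invariant under $W$. Take $\gamma$ such that $\gamma+\beta\in\rho+\weights^+$ for all weights $\beta$ of $V$. Comparing the coefficients of $e^{w(\gamma+\beta)}$ shows that $\sum_\lambda\Theta(w\beta,w\lambda)q^{(\lambda,2\gamma+\beta)}$ is independent of $w$. The functions $\gamma\mapsto q^{(\lambda,2\gamma)}$ are linearly independent on every translate of $\weights^+$. Hence $\Theta(w\beta,w\lambda)=\Theta(\beta,\lambda)$, which is the first claim.

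Now take $\gamma=\rho$. Then $x_{V(0)}$ is a scalar, so the left hand side of \eqref{key} is a multiple of $\sum_w(-1)^we^{w(\nu+\rho)}$. If $\nu\neq0$, the coefficient of $e^{w'\rho}$ therefore vanishes for every $w'\in W$. The alternating sum of these coefficients is
$$
\sum_{w,w',\lambda}(-1)^{ww'}\,\Theta(w'\rho-w\rho,\lambda)\,q^{(\lambda,w\rho+w'\rho)}.
$$
By \eqref{theta} this equals $\tau(a)$, since $|\delta(q^\lambda t)|^2=\sum_{w,w'}(-1)^{ww'}q^{(\lambda,w\rho+w'\rho)}t^{w\rho-w'\rho}$.
\end{proof}

\begin{prop} \label{norm}
We have $\pi_{w\lambda,wt}\cong\pi_{\lambda,t}$ for all $w\in W$, and $\|a\|_\red=\sup_{\lambda,t}\|\pi_{\lambda,t}(a)\|$ for all $a\in\DF(G_q)$.
\end{prop}

\begin{proof}
A nondegenerate $*$-representation by finite rank operators is a direct sum of irreducible ones with finite multiplicities, and is determined by its character. So the first statement follows from Lemma \ref{characters}.

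The lemma also gives $\tau(bf)=\tau(b)\phi(f)$. On each block of $\DF(K_q)$ the functional $\tau$ is a positive multiple of $\tr$. The Haar functional is therefore $a\mapsto\tau(h^2a)=\tau(hah)$ for a positive invertible multiplier $h$ of $\DF(K_q)$, and $a\mapsto ah$ identifies the regular representation with the GNS-representation of $\tau$. This gives $\|a\|_\red\leq\sup\|\pi_{\lambda,t}(a)\|$. It also gives
$$
\sum_\lambda\int_T\|\pi_{\lambda,t}(a)\|^{2n+2}\,|\delta(q^\lambda t)|^2\,dt\leq\tau(a^*(aa^*)^na)\leq\|a\|_\red^{2n}\,\tau(a^*a).
$$
Since $\delta(q^\lambda t)\neq0$ for almost all $t$, taking $2n$-th roots and letting $n\rightarrow\infty$ yields the reverse inequality.
\end{proof}

\section{Minimal $K$-types} \label{secmin}

In this section we show that $\pi_{\lambda,t}$ is generated by its minimal $K$-type. We begin with the functions which appear in \eqref{action} when $Y'$ is trivial.

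\subsection{Trace functions}

Fix $Y$. For $\Phi\in\Hom(V\otimes Y,V)$ and $y\in Y$ write $\Phi_y$ for the operator $v\mapsto\Phi(v\otimes y)$, and define
$$
f_\Phi\colon T_\CC\rightarrow(Y_0)^*,\qquad f_\Phi(t)(y)=\tr(t\,\Phi_y).
$$
As $V$ and $\Phi$ vary, these functions form a vector space $\TT(Y)$.

For each $i$, the representation theory of $U_{q_i}(\mathfrak{sl}_2)$ gives a decomposition $Y_0=\bigoplus_{n\geq0}Y^{i,n}$, where $Y^{i,n}=E_i^n(Y_{-n\alpha_i}\cap\ker F_i)$. Put
$$
d_{i,n}(t)=t^{n\varpi_i}\prod_{k=1}^n(1-q_i^{-2k}t^{-\alpha_i}).
$$
Let $A_i(t)$ be the operator on $(Y_0)^*$ which acts on the summand $(Y^{i,n})^*$ by the scalar
\begin{equation} \label{blaschke}
\frac{d_{i,n}(s_it)}{d_{i,n}(t)}=\prod_{k=1}^n\frac{t^{\alpha_i}-q_i^{2k}}{1-q_i^{2k}t^{\alpha_i}}.
\end{equation}
Thus $A_i(t)$ is regular if $|t^{\alpha_i}|\leq1$, invertible if $|t^{\alpha_i}|=1$, and the identity if $t^{\alpha_i}=1$.

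\begin{lemma} \label{restriction}
A regular function $f\colon T_\CC\rightarrow(Y_0)^*$ belongs to $\TT(Y)$ if and only if $f(s_it)=A_i(t)f(t)$ for all $i$. Moreover $\TT(Y)$ contains $\dim Y_0$ functions whose determinant is not identically zero.
\end{lemma}

\begin{proof}
The functions $d_{i,n}(t)$ and $d_{i,n}(s_it)$ have no common zero. So the functional equations are equivalent to
\begin{equation} \label{divisible}
f(\,\cdot\,)(y)\in d_{i,n}\,\CC[\weights]^{s_i}\qquad\text{for all }i,n\text{ and }y\in Y^{i,n}.
\end{equation}

We first check \eqref{divisible} for $f_\Phi$, dropping the index $i$ from $E_i,F_i,\alpha_i$. As $\Phi$ is a morphism we have
$$
E\Phi_y=\Phi_{K_iy}E+\Phi_{Ey},\qquad F\Phi_y=\Phi_yF+\Phi_{Fy}K_i^{-1}.
$$
If $y$ has weight $-k\alpha$, the first relation and $Et=t^{-\alpha}tE$ give $\tr(tE^{k-1}\Phi_{Ey})=(1-q_i^{-2k}t^{-\alpha})\tr(tE^k\Phi_y)$. For $y\in Y_{-n\alpha}\cap\ker F$ it follows that
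$$
f_\Phi(t)(E^ny)=d_{i,n}(t)\,t^{-n\varpi_i}\tr(tE^n\Phi_y).
$$
Decompose $V$ into simple $U_{q_i}(\mathfrak{sl}_2)$-modules with bases $v,Fv,\dots,F^mv$, where $v$ is a weight vector, of weight $\eta$ say. The diagonal block of $\Phi_y$ on such a summand commutes with $F$ and has weight $-n\alpha$, so it is a multiple of $F^n$. Its contribution to $t^{-n\varpi_i}\tr(tE^n\Phi_y)$ is thus a multiple of
$$
\sum_{j=0}^{m-n}t^{\eta-n\varpi_i-j\alpha}\prod_{k=1}^n[j+k]_{q_i}\,[m-n-j+k]_{q_i},
$$
in the usual notation for $q$-numbers. This is invariant under $s_i$, which exchanges the terms $j$ and $m-n-j$. So \eqref{divisible} holds.

Next we construct trace functions with a given leading term. Let $\nu\in\weights^+$, and assume that $\xi\in(Y_0)^*$ vanishes on $Y^{i,n}$ whenever $n>\nu_i$. Then $\xi$ vanishes on $F_i^{\nu_i+1}Y$ for all $i$. By freeness there is a functional $\psi$ on $M(\nu)\otimes Y$ which kills $\nn_-(M(\nu)\otimes Y)$ and satisfies $\psi(v_\nu\otimes y)=\xi(y)$. The rule $\psi(F_jm\otimes y)=-\psi(K_j^{-1}m\otimes F_jy)$ shows that $\psi$ descends to $V(\nu)\otimes Y$. There it vanishes on all simple summands not isomorphic to $V(\nu)$, and on the others it is a multiple of the coefficient of $v_\nu$. Hence there is a morphism $\Phi\colon V(\nu)\otimes Y\rightarrow V(\nu)$ with $\Phi_yv_\nu=\xi(y)v_\nu$ for $y\in Y_0$, and
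\begin{equation} \label{leading}
f_\Phi=e^\nu\xi+\text{terms of smaller height}.
\end{equation}
If all $\nu_i$ are large then $\xi$ is arbitrary. This proves the claim on the determinant.

Finally let $f\neq0$ satisfy \eqref{divisible}, and let $e^\nu\xi$ be a term of maximal height in $f$. If $\xi$ is nonzero on $Y^{i,n}$, then $e^{\nu-n\varpi_i}$ is a monomial of maximal height in an $s_i$-invariant function, which forces $\nu_i\geq n$. So $\nu$ is dominant, and we can cancel $e^\nu\xi$ by subtracting \eqref{leading}. There are only finitely many dominant weights below a given height, so after finitely many such steps we reach $0$.
\end{proof}

\begin{prop} \label{spherical}
Let $z=q^\lambda t_0$ with $\lambda\in\weights^+$ and $t_0\in T$. Then evaluation at $z$ maps $\TT(Y)$ onto $(Y_0)^*$.
\end{prop}

\begin{proof}
By Lemma \ref{restriction} there is a square matrix $\Psi$ with columns in $\TT(Y)$ and $\det\Psi\neq0$. The rational functions $A_w(t)=\Psi(wt)\Psi(t)^{-1}$ satisfy
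$$
A_{w'w}(t)=A_{w'}(wt)A_w(t),\qquad A_{s_i}=A_i.
$$
A reduced word for $w$ thus expresses $A_w(t)$ as a product of operators \eqref{blaschke}, with $t^{\alpha_i}$ replaced by $t^\alpha$ for various positive roots $\alpha$. If $w\in W_\lambda$ then these roots are orthogonal to $\lambda$. Since $|z^\alpha|\leq1$ for $\alpha>0$, each $A_w$ is regular at $z$. It is regular and invertible at $t_0$, and $A_w(z)=A_w(t_0)$ for $w\in W_\lambda$.

We claim that $A_w(z)=1$ for all $w$ in the stabilizer $W_z=W_\lambda\cap W_{t_0}$. The map $w\mapsto A_w(t_0)$ is a homomorphism on $W_{t_0}$, so it suffices to show $A_{s_\alpha}(t_0)=1$ when $t_0^\alpha=1$. Choose $w$ such that $w\alpha=\alpha_i$ is simple. Then $ws_\alpha=s_iw$, and hence
$$
A_w(t_0)A_{s_\alpha}(t_0)=A_i(wt_0)A_w(t_0)=A_w(t_0).
$$
This proves the claim.

Choose $g\in\CC[\weights]$ with $g(z)=1$ such that all the functions $B_w=gA_w$ are regular on $T_\CC$ and vanish on $Wz\setminus\{z\}$. Given $\xi\in(Y_0)^*$ set
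$$
f(t)=\sum_{w\in W}B_w(w^{-1}t)\,\xi.
$$
Then $f(s_it)=\sum_wB_{s_iw}(w^{-1}t)\xi=A_i(t)f(t)$, so $f\in\TT(Y)$ by Lemma \ref{restriction}. By the claim, $f(z)=|W_z|\,\xi$.
\end{proof}

\subsection{Irreducibility}

A braiding now takes us from the trivial $K$-type to an arbitrary minimal $K$-type.

\begin{prop} \label{irreducible}
Let $\lambda\in\weights^+$ and $t,t'\in T$. Then $\pi_{\lambda,t}$ is irreducible, and $\pi_{\lambda,t}\cong\pi_{\lambda,t'}$ implies $t'\in W_\lambda t$.
\end{prop}

\begin{proof}
Put $L=V(\lambda)$ and let $0\neq\ell\in(L_\lambda)^*$. Since $\ell$ kills $\nn_-L$, formula \eqref{braiding} gives
\begin{equation} \label{shift}
(\ell\otimes\id)c_{V,L}(v\otimes l)=\ell(l)\,q^\lambda v.
\end{equation}
Given $Y$ and $\Phi\in\Hom(V\otimes L^*\otimes Y,V)$, let $x$ be the composition
$$
V\otimes Y\rightarrow V\otimes L\otimes L^*\otimes Y\xrightarrow{c_{V,L}\otimes\id}L\otimes V\otimes L^*\otimes Y\xrightarrow{\id\otimes\Phi}L\otimes V,
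$$
where the first map inserts the canonical invariant tensor. By \eqref{action} and \eqref{shift},
$$
(\ell\cdot x)(y)=f_\Phi(q^\lambda t)(\ell\otimes y)\qquad(y\in Y_\lambda).
$$
Proposition \ref{spherical} for the module $L^*\otimes Y$ shows that every element of $(Y_\lambda)^*$ is of the form $\ell\cdot x$. Thus the minimal $K$-type generates $\Gamma_\lambda$. It has multiplicity one, so every bounded self-intertwiner of $\pi_{\lambda,t}$ is a scalar.

By \eqref{action} and \eqref{shift} we also have $\ell\cdot c_{V,L}=(\ch V)(q^\lambda t)\,\ell$. These scalars depend only on the equivalence class of $\pi_{\lambda,t}$, and they determine the $W$-orbit of $q^\lambda t$. If $q^\lambda t'=w(q^\lambda t)$, then polar decomposition gives $w\lambda=\lambda$ and $t'=wt$.
\end{proof}

\section{The quantum assembly map} \label{secqbc}

In this section we let the deformation parameter vary and prove the theorem of Monk and Voigt.

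\subsection{The fibres}

The definitions of $C^*_\red(G_q)$ and $\pi_{\lambda,t}$ also make sense for $q=1$. Then $C^*_\red(G_1)=K\ltimes C(K)$ and $\HH_\lambda=\ind_T^K(\CC_\lambda)$, and $f\in C(K)$ acts by multiplication with $k\mapsto f(ktk^{-1})$. For $\mu\in\weights^+$ let $\LL_{\mu,t}$ be the subrepresentation of $\pi_{\mu,t}$ generated by the minimal $K$-type.

\begin{prop} \label{fibres}
The following statements hold for every $q\in(0,1]$.
\begin{itemize}
\item[a)] The representations $\pi_{\lambda,t}$ embed $C^*_\red(G_q)$ into the $c_0$-direct sum $D=\bigoplus_{\lambda\in\weights}C(T,\KH(\HH_\lambda))$.
\item[b)] Every irreducible subrepresentation of a representation $\pi_{\lambda,t'}$ is equivalent to some $\LL_{\mu,t}$.
\item[c)] $\LL_{\mu,t}\cong\LL_{\mu,t'}$ if and only if $t'\in W_\mu t$.
\end{itemize}
\end{prop}

\begin{proof}
For $q<1$ this follows from Propositions \ref{norm} and \ref{irreducible}, with $\LL_{\mu,t}=\pi_{\mu,t}$.

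Let $q=1$. By Mackey's classical theorem, the irreducible representations of $K\ltimes C(K)$ are the $\ind_{K_t}^K(R)$, with $t\in K$ and $R$ an irreducible representation of $K_t$, and two of them are equivalent exactly when the pairs $(t,R)$ are conjugate \cite[Chapter 8]{Williams}. We may take $t\in T$. As $K_t$ is connected, $R=R_\lambda$ is determined by an extremal weight $\lambda\in\weights$, unique up to $W_t$. So the irreducible representations $\ind_{K_t}^K(R_\lambda)$ are parametrized by $(\weights\times T)/W$, and we may choose $\lambda$ dominant. By induction in stages $\ind_{K_t}^K(R_\lambda)$ is contained in $\pi_{\lambda,t}$. It contains the $K$-type $V(\lambda)$, because $v_\lambda$ generates a copy of $R_\lambda$ under $K_t$. Hence it equals $\LL_{\lambda,t}$, and all three statements follow.
\end{proof}

\subsection{The field and its $K$-theory}

Fix $q\in(0,1)$. We recall the definition of the quantum assembly field from \cite{MV}. For $\sigma\in[0,1]$ one identifies the $\weights$-graded Hilbert spaces $V(\mu)$ belonging to the parameters $q^\sigma$, in such a way that the $E_i$ and $F_i$ depend continuously on $\sigma$. The structure constants of the Hopf $*$-algebras $\CF^\infty(K_{q^\sigma})$ in the basis $u^\mu_{ij}$ are then continuous \cite{NT}. The field is the $C^*$-algebra
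$$
Q\subset\prod_{\sigma\in[0,1]}C^*_\red(G_{q^\sigma})
$$
generated by the sections $g\,\omega^\mu_{ij}u^\nu_{kl}$ with $g\in C[0,1]$. Let $\ev_\sigma\colon Q\rightarrow C^*_\red(G_{q^\sigma})$ be the evaluation maps, which are surjective. The quantum assembly map is $\mu_q=(\ev_1)_*(\ev_0)_*^{-1}$. The invertibility of $(\ev_0)_*$ is part of the theorem below.

By Schur orthogonality the vectors $S(u^\mu_{ij})$ are orthogonal, with norms continuous in $\sigma$. Normalizing them identifies the spaces $\HH_\lambda$ for all $\sigma$. By \eqref{principal}, each generator of $Q$ then acts by a finite matrix whose entries are continuous in $(\sigma,t)$. So Proposition \ref{fibres} a) gives an embedding
$$
Q\subset C([0,1],D).
$$
In particular, $Q$ is a continuous field with fibres $C^*_\red(G_{q^\sigma})$. We write $\pi^\sigma_{\lambda,t}$ and $\LL^\sigma_{\mu,t}$ for the representations at the parameter $q^\sigma$.

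\begin{theorem} \label{main}
For every $\sigma\in[0,1]$ the map $\ev_\sigma$ induces an isomorphism in $K$-theory. In particular, the quantum assembly map
$$
\mu_q\colon K_*(K\ltimes C(K))\rightarrow K_*(C^*_\red(G_q))
$$
is an isomorphism.
\end{theorem}

\begin{proof}
Let $X$ be either $[0,1]$ or a single point of it, and let $B\subset C(X,D)$ be the image of $Q$ under restriction. List $\weights^+=\{\mu_1,\mu_2,\dots\}$ in order of nondecreasing height. Put $p_n=\omega^{\mu_n}_{11}\in B$, let $J_n\subset B$ be the closed ideal generated by $p_1,\dots,p_n$, and let $J_0=0$. The union of these ideals is dense, since it contains the generators.

By \eqref{frobenius}, the projection $\pi^\sigma_{\mu_n,t}(p_m)$ has rank one for $m=n$ and vanishes for $m<n$. We therefore obtain a $*$-homomorphism
$$
\kappa\colon p_nBp_n\rightarrow C(X\times T),\qquad\kappa(a)(\sigma,t)=\tr\pi^\sigma_{\mu_n,t}(a),
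$$
which vanishes on $p_nJ_{n-1}p_n$. The state $a\mapsto\kappa(p_nap_n)(\sigma,t)$ of $B$ has GNS-representation $\LL^\sigma_{\mu_n,t}$, and depends only on the class of this representation. By Proposition \ref{fibres} c), the image of $\kappa$ thus consists of $W_{\mu_n}$-invariant functions and separates the orbits in each $\{\sigma\}\times T$. It also contains $C(X)$. By the commutative Stone-Weierstrass theorem it equals $C(X\times T/W_{\mu_n})$.

Suppose that $\kappa(a)=0$, and let $\pi$ be an irreducible representation of $B$ which vanishes on $J_{n-1}$. Then $\pi$ is contained in the restriction of an irreducible representation of $C(X,D)$, see \cite[2.10.2]{Dixmier}. By Proposition \ref{fibres} b) it is equivalent to some $\LL^\sigma_{\mu_m,t}$. Since $\pi(p_m)\neq0$ we have $m\geq n$. If $m>n$ then $\pi(a)=0$ because $\pi(p_n)=0$, and if $m=n$ then $\pi(a)=0$ because $\kappa(a)=0$. Hence $a\in J_{n-1}$.

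We conclude that $\kappa$ identifies the full corner $p_n(J_n/J_{n-1})p_n$ with $C(X\times T/W_{\mu_n})$. The inclusion of this corner induces an isomorphism
$$
K_*(C(X\times T/W_{\mu_n}))\cong K_*(J_n/J_{n-1}),
$$
which is compatible with restriction from $[0,1]$ to a point. By homotopy invariance, $\ev_\sigma$ induces an isomorphism on the $K$-theory of each subquotient $J_n/J_{n-1}$. The six-term sequence and the five lemma give the same for each $J_n$, and continuity of $K$-theory gives it for $Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Balagovic} M. Balagovi\'c, \emph{Chevalley restriction theorem for vector-valued functions on quantum groups}, Represent. Theory 15 (2011); arXiv:1004.0371.

\bibitem{BCH} P. Baum, A. Connes and N. Higson, \emph{Classifying space for proper actions and $K$-theory of group $C^*$-algebras}, Contemp. Math. 167, Amer. Math. Soc., 1994.

\bibitem{Bourbaki} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

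\bibitem{Dixmier} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{EK} P. Etingof and A. Kirillov, Jr., \emph{Macdonald's polynomials and representations of quantum groups}, Math. Res. Lett. 1 (1994).

\bibitem{EV} P. Etingof and A. Varchenko, \emph{Dynamical Weyl groups and applications}, Adv. Math. 167 (2002).

\bibitem{GE} Y. Gaudillot-Estrada, \emph{The smallest quantum Mackey deformation}, arXiv:2602.23222.

\bibitem{Higson} N. Higson, \emph{The Mackey analogy and $K$-theory}, Contemp. Math. 449, Amer. Math. Soc., 2008.

\bibitem{JL} A. Joseph and G. Letzter, \emph{Verma module annihilators for quantized enveloping algebras}, Ann. Sci. \'Ecole Norm. Sup. (4) 28 (1995).

\bibitem{KN} S. Khoroshkin and M. Nazarov, \emph{Mickelsson algebras and representations of Yangians}, Trans. Amer. Math. Soc. 364 (2012); arXiv:0912.1101.

\bibitem{KNV} S. Khoroshkin, M. Nazarov and E. Vinberg, \emph{A generalized Harish-Chandra isomorphism}, Adv. Math. 226 (2011); arXiv:0912.1100.

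\bibitem{Kostant} B. Kostant, \emph{On the existence and irreducibility of certain series of representations}, Bull. Amer. Math. Soc. 75 (1969), 627--642.

\bibitem{MV} A. Monk and C. Voigt, \emph{Complex quantum groups and a deformation of the Baum-Connes assembly map}, Trans. Amer. Math. Soc. 371 (2019), 8849--8877; arXiv:1804.09384.

\bibitem{NT} S. Neshveyev and L. Tuset, \emph{$K$-homology class of the Dirac operator on a compact quantum group}, Doc. Math. 16 (2011).

\bibitem{NY} S. Neshveyev and M. Yamashita, \emph{A few remarks on the tube algebra of a monoidal category}, Proc. Edinb. Math. Soc. 61 (2018).

\bibitem{Voigt} C. Voigt, \emph{On the assembly map for complex semisimple quantum groups}, arXiv:1912.08646.

\bibitem{VY} C. Voigt and R. Yuncken, \emph{Complex semisimple quantum groups and representation theory}, Lecture Notes in Math. 2264, Springer, 2020; arXiv:1705.05661.

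\bibitem{VYplancherel} C. Voigt and R. Yuncken, \emph{The Plancherel formula for complex semisimple quantum groups}, arXiv:1906.02672.

\bibitem{Wallach} N. R. Wallach, \emph{Cyclic vectors and irreducibility for principal series representations}, Trans. Amer. Math. Soc. 158 (1971), 107--113.

\bibitem{Williams} D. P. Williams, \emph{Crossed products of $C^*$-algebras}, Math. Surveys Monogr. 134, Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
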